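\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=2.5cm]{geometry}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The resolvent set of singular indefinite Sturm-Liouville operators\\ without semi-boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
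We settle the question of whether a singular Sturm-Liouville operator with indefinite weight has non-empty resolvent set, for limit-point endpoints or separated boundary conditions. The answer is affirmative, in every even order, as soon as the weight has constant sign near each endpoint. No lower bound on the associated definite operator is required, and the coefficients need only satisfy the usual local integrability conditions. The resolvent set contains the far part of every closed sector that avoids the real axis, the non-real spectrum is discrete, and the essential spectrum is that of the decoupled problem. In order two the condition on the weight is also necessary: whenever it fails, there is a real potential for which the spectrum is the whole complex plane.

\medskip
\textbf{Mathematics Subject Classification (2020).} 34B24; 34L05; 47B50; 47E05.

\textbf{Keywords.} Indefinite Sturm-Liouville operator, Kre{\u\i}n space, resolvent set, non-real spectrum, self-adjoint realisations.
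\end{abstract}

\section{Introduction}

Separation of variables in kinetic and diffusion equations of forward-backward type leads to eigenvalue problems
\begin{equation}\label{eq:problem}
 \ell u\;=\;\lambda\,w\,u\,,\qquad \ell u\;:=\;\sum_{j=0}^n(-1)^j\big(p_j\,u^{(j)}\big)^{(j)}\,,
\end{equation}
on an interval $I=(a,b)$, $-\infty\leqslant a<b\leqslant+\infty$, with a weight $w$ that changes sign \cite{Beals,CL,Zettl}. Throughout, $n\geqslant 1$, the coefficients are real-valued, and
\begin{equation}\label{eq:standing}
 \frac{1}{p_n},\,p_{n-1},\dots,p_0,\,w\;\in\;L^1_{\mathrm{loc}}(I)\,,\qquad p_n>0\,,\quad w\neq 0\quad\textrm{a.e.}
\end{equation}
For $n=1$ we write $p=p_1$ and $q=p_0$, so that $\ell u=-(pu')'+qu$.

Two operators are attached to \eqref{eq:problem} on the Hilbert space
\begin{equation}
 \cH\;:=\;L^2(I,|w|\,\ud x)\,.
\end{equation}
The \emph{definite} one is a self-adjoint realisation $T$ of $|w|^{-1}\ell$. The \emph{indefinite} one is
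\begin{equation}\label{eq:A}
 A\;:=\;JT\,,\qquad J\;:=\;\sgn w\,,
\end{equation}
which acts as $w^{-1}\ell$ on $\cD(T)$ and is self-adjoint for the Kre{\u\i}n space product $\langle J\,\cdot\,,\cdot\,\rangle$.

Self-adjointness in a Kre{\u\i}n space does not guarantee a single point in the resolvent set. Even a symmetric operator with deficiency indices $(2,2)$ that commutes with $J$ may have $J$-self-adjoint extensions whose spectrum is the whole of $\C$ \cite{KT}. On the other hand, the usual tools for the study of $A$, from resolvent formulas to the stability of the essential spectrum and local definitisability, take $\rho(A)\neq\emptyset$ as their starting point. Whether this holds for singular problems is therefore a basic question of the theory: see \cite[Section 3.3]{Karabash}, \cite{BP}, and the Introduction of \cite{BSTT}. The next statement collects the affirmative answers that are closest to our subject. None of them is used in our proofs.

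\begin{thm}[Known cases]\label{thm:known}
One has $\rho(A)\neq\emptyset$ in each of the following situations.
\begin{itemize}
 \item[(i)] \emph{(Regular problems, \cite{CL}.)} Both endpoints are regular.
 \item[(ii)] \emph{(Semi-bounded problems, \cite[Theorem 4.5]{BP}, as applied in \cite{BSTT}.)} $n=1$, both endpoints are limit-point, $w<0$ near $a$, $w>0$ near $b$, and $T$ is bounded from below.
 \item[(iii)] \emph{(One turning point, \cite{KM}.)} $n=1$, $I=\R$, $p=1$, $w(x)=\sgn x$, and both endpoints are limit-point.
 \item[(iv)] \emph{(Periodic problems, \cite{Philipp}.)} $n=1$, $I=\R$, and $p,q,w$ are periodic with a common period.
\end{itemize}
\end{thm}

Certain singular problems with finitely many negative squares are also covered by \cite{CL}. The argument behind (iii), which compares the asymptotics of the two Weyl functions at the turning point, is extended to further coefficients in \cite[Section 3.3]{Karabash}.

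What remains is the general case: $T$ unbounded from below at both endpoints, rough coefficients, arbitrarily many turning points in a compact region, and arbitrary order. It includes operators as simple as $w^{-1}(-\frac{\ud^2}{\ud x^2}-|x|)$ on $\R$, with $w$ equal to $\pm1$ and changing sign on a complicated bounded set. Here the two ends may both contribute the whole real line to the spectrum, with opposite Kre{\u\i}n signatures, and there is no half-line on which the spectrum has a definite type. To our knowledge this case has remained open.

Our point of view is that one should stay away from the turning points. We cut the interval at two generic points where the sign of $w$ has already settled. At such points, and at large non-real $\lambda$, each end of the interval looks like a half-line with constant coefficients, whatever happens farther out. In informal terms we obtain the following.

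\begin{thm}[Resolvent set of indefinite operators -- informal version]\label{thm:informal}~
\begin{itemize}
 \item[(i)] Let $w$ have constant sign near each endpoint, and let the boundary conditions, if any are needed, not couple two endpoints of opposite sign. Then $\rho(A)\neq\emptyset$.
 \item[(ii)] In that case $\rho(A)$ contains $\{|\im\lambda|\geqslant\delta|\lambda|,\ |\lambda|\geqslant R\}$ for every $\delta>0$ and some $R$. The radius $R$ is determined by $\delta$ and by the coefficients on a compact interval.
 \item[(iii)] The essential spectrum of $A$ is then real and is the union of the signed essential spectra of the two ends. The rest of the spectrum consists of isolated eigenvalues of finite algebraic multiplicity.
 \item[(iv)] If $n=1$ and the sign changes of $w$ accumulate at an endpoint, then $\sigma(A)=\C$ for a suitable real potential $q$.
\end{itemize}
\end{thm}

Section \ref{sec:main} contains the precise statements and derives them from four intermediate Propositions. These are proved in Sections \ref{sec:ends}, \ref{sec:core}, \ref{sec:fredholm}, and \ref{sec:converse}. In Section \ref{sec:conclusion} we compare the method with earlier ones and indicate what it leaves open.

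\medskip
\textbf{Notation.} Unlabelled norms and scalar products are those of $\cH$. We write $\cD(\cdot)$, $\rho(\cdot)$, $\sigma(\cdot)$ for domain, resolvent set, and spectrum. The essential spectrum $\sigma_{\mathrm{ess}}$ is the spectrum with the isolated eigenvalues of finite algebraic multiplicity removed. A closed operator is \emph{upper semi-Fredholm} if it has closed range and finite-dimensional kernel. For $\delta\in(0,1]$ and $R>0$,
\[
 \Lambda(\delta,R)\;:=\;\{\lambda\in\C\,:\,|\im\lambda|\geqslant\delta|\lambda|\,,\ |\lambda|\geqslant R\}\,.
\]

\section{Scheme of the proof and main results}\label{sec:main}

Under \eqref{eq:standing} the expression $\ell$ is understood through quasi-derivatives \cite{Naimark,Weidmann}. This means that $\ell u=f$ holds if there are locally absolutely continuous functions $X_0=u,X_1,\dots,X_{n-1}$ and $Y_0,\dots,Y_{n-1}$ with
\begin{equation}\label{eq:system}
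 \begin{aligned}
  X_j'&=X_{j+1}\quad(0\leqslant j\leqslant n-2)\,, &\qquad X_{n-1}'&=p_n^{-1}\,Y_{n-1}\,,\\
  Y_j'&=p_jX_j-Y_{j-1}\quad(1\leqslant j\leqslant n-1)\,, &\qquad Y_0'&=p_0X_0-f\,.
 \end{aligned}
\end{equation}
Thus $X_j=u^{(j)}$ and $Y_{n-1}=p_nu^{(n)}$. We call $(X(x),Y(x))\in\C^{2n}$ the Cauchy data of $u$ at $x$, and we set
\begin{equation}
 B_u(x)\;:=\;\sum_{j=0}^{n-1}Y_j(x)\,\overline{X_j(x)}\,,\qquad \fq_{c,d}[u]\;:=\;\sum_{j=0}^n\int_c^d p_j\,|u^{(j)}|^2\,\ud x\,.
\end{equation}
Differentiating $B_u$ by means of \eqref{eq:system} gives Green's identity
\begin{equation}\label{eq:green}
 B_u(d)-B_u(c)\;=\;\fq_{c,d}[u]-\int_c^d(\ell u)\,\overline{u}\,\ud x\,,\qquad [c,d]\subset I\,.
\end{equation}

The maximal operator $T_{\max}$ acts as $|w|^{-1}\ell$ on all $u\in\cH$ with $|w|^{-1}\ell u\in\cH$. Its adjoint is the minimal operator $T_{\min}$, the closure of the restriction of $T_{\max}$ to compactly supported functions. The deficiency indices of $T_{\min}$ are equal and at most $2n$. A self-adjoint realisation is any $T=T^*$ with $T_{\min}\subset T\subset T_{\max}$. We shall also use the classical patching lemma: on a compact subinterval of $I$, the maximal domain contains functions with arbitrarily prescribed Cauchy data at the two ends. For all these facts see \cite[\S 17]{Naimark} and \cite[Sections 2--4]{Weidmann}.

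By \eqref{eq:green}, for $u\in\cD(T_{\max})$ the fluxes
\begin{equation}
 F_a(u)\;:=\;\lim_{x\downarrow a}\im B_u(x)\,,\qquad F_b(u)\;:=\;\lim_{x\uparrow b}\im B_u(x)
\end{equation}
exist, and $F_a(u)-F_b(u)=\im\int_I(\ell u)\overline{u}\,\ud x$. Hence $F_a=F_b$ on the domain of every self-adjoint realisation $T$. We call $T$ \emph{separated} if $F_a=F_b=0$ on $\cD(T)$. This is the case for separated boundary conditions. It is also the case when $T_{\max}$ is itself self-adjoint: by patching, any $u\in\cD(T_{\max})$ agrees near $b$ with an element of $\cD(T_{\max})$ that vanishes near $a$, whence $F_b(u)=0$.

Our hypothesis on the weight is the following.
\begin{itemize}
 \item[\textbf{(W)}] There are points $a<\alpha_0<\beta_0<b$ and signs $s_a,s_b\in\{1,-1\}$ such that $s_aw>0$ a.e.\ on $(a,\alpha_0)$ and $s_bw>0$ a.e.\ on $(\beta_0,b)$.
\end{itemize}
No restriction is placed on the sign of $w$ in $[\alpha_0,\beta_0]$. Under (W) we denote by $\Sigma_a$ and $\Sigma_b$ the essential spectra of the self-adjoint realisations of $|w|^{-1}\ell$ on $(a,\alpha_0)$ and on $(\beta_0,b)$. They do not depend on the realisation, since the deficiency indices are finite. We set
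\begin{equation}\label{eq:Sigma}
 \Sigma\;:=\;s_a\Sigma_a\cup s_b\Sigma_b\;\subset\;\R\,.
\end{equation}

For non-real $\lambda$, let $\Pi_\lambda:\C\to\R$ be the real-linear map
\begin{equation}
 \Pi_\lambda(z)\;:=\;\re z-\frac{\re\lambda}{\im\lambda}\,\im z\,,\qquad\textrm{so that}\quad\Pi_\lambda(1)=1\,,\quad\Pi_\lambda(\lambda)=0\,.
\end{equation}
It depends only on $\lambda/|\lambda|$. Applying it to \eqref{eq:green} removes the term that contains the indefinite weight:
\begin{equation}\label{eq:rotated}
 \ell u=\lambda wu\qquad\Longrightarrow\qquad\fq_{c,d}[u]\;=\;\Pi_\lambda\big(B_u(d)-B_u(c)\big)\,.
\end{equation}

The first ingredient determines the sign of the right-hand side of \eqref{eq:rotated}. Let us say that $c\in I$ is \emph{generic} if it is a Lebesgue point of both $1/p_n$ and $w$, and both Lebesgue values are non-zero. Almost every point of $I$ is generic.

\begin{prop}\label{prop:ends}
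Let $a<\alpha'<\alpha<\beta<\beta'<b$ with $\alpha$ and $\beta$ generic, and let $\delta\in(0,1]$. There is $R_1>0$ with the following property. If $\lambda\in\Lambda(\delta,R_1)$ and $u$ is a solution to $\ell u=\lambda wu$ on $[\alpha',\beta']$ such that
\begin{equation}\label{eq:passive}
 |\im\lambda|\int_{[\alpha',\alpha]\cup[\beta,\beta']}|w|\,|u|^2\,\ud x\;\leqslant\;|B_u(\alpha)|+|B_u(\beta)|\,,
\end{equation}
then $\Pi_\lambda\big(B_u(\beta)-B_u(\alpha)\big)\leqslant 0$.
\end{prop}

The second ingredient concerns the left-hand side of \eqref{eq:rotated}.

\begin{prop}\label{prop:core}
Let $[\alpha,\beta]\subset I$, $\alpha<\beta$. There is $R_2>0$ such that, for $\lambda\in\C$ with $|\lambda|\geqslant R_2$, every non-zero solution to $\ell u=\lambda wu$ on $[\alpha,\beta]$ satisfies $\fq_{\alpha,\beta}[u]>0$.
\end{prop}

The third one allows us to pass from the absence of eigenvalues to invertibility.

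\begin{prop}\label{prop:fredholm}
Assume \emph{(W)}, let $T$ be any self-adjoint realisation, and let $A=JT$. Then $A-\lambda$ is a Fredholm operator if and only if $\lambda\in\C\setminus\Sigma$. In that case the codimension of its range equals $\dim\ker(A-\overline{\lambda})$.
\end{prop}

The last one goes in the opposite direction.

\begin{prop}\label{prop:converse}
Let $n=1$, and let $p$ and $w$ satisfy \eqref{eq:standing}. Assume that on every interval $(c,b)$ the weight takes each sign on a set of positive measure. Then there is a real $q\in L^1_{\mathrm{loc}}(I)$ for which $b$ is limit-point and $\sigma(JT)=\C$ for every self-adjoint realisation $T$. The potential may be prescribed arbitrarily on any given interval $(a,c)$, $c<b$.
\end{prop}

We can now state our two main results.

\begin{thm}[Resolvent set and spectrum]\label{thm:main}
Let $n\geqslant 1$ and assume \eqref{eq:standing} and \emph{(W)}. Let $T$ be a self-adjoint realisation of $|w|^{-1}\ell$, and assume that $T$ is separated or that $s_a=s_b$. Then the following holds for $A=JT$.
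\begin{itemize}
 \item[(i)] For every $\delta\in(0,1]$ there is $R>0$ such that
 \begin{equation}\label{eq:sector}
  \Lambda(\delta,R)\;\subset\;\rho(A)\,.
 \end{equation}
 Given any $[\alpha',\beta']\subset I$ with $\alpha'<\alpha_0$ and $\beta_0<\beta'$, the radius $R$ can be chosen to depend only on $\delta$, $\alpha_0$, $\beta_0$, and the coefficients on $[\alpha',\beta']$.
 \item[(ii)] $\sigma_{\mathrm{ess}}(A)=s_a\Sigma_a\cup s_b\Sigma_b$. In particular, the non-real spectrum of $A$ consists of isolated eigenvalues of finite algebraic multiplicity.
\end{itemize}
\end{thm}

\begin{thm}[Characterisation of the weights, order two]\label{thm:dichotomy}
Let $n=1$, and let $p$ and $w$ satisfy \eqref{eq:standing}. The following are equivalent.
\begin{itemize}
 \item[(i)] $w$ satisfies \emph{(W)}.
 \item[(ii)] $\rho(JT)\neq\emptyset$ for every real $q\in L^1_{\mathrm{loc}}(I)$ and every separated self-adjoint realisation $T$.
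\end{itemize}
\end{thm}

Both follow quickly from the four Propositions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Choose generic points $\alpha\in(\alpha',\alpha_0)$ and $\beta\in(\beta_0,\beta')$, and let $R:=\max\{R_1,R_2\}$, with $R_1$ and $R_2$ given by Propositions \ref{prop:ends} and \ref{prop:core}. Those two statements involve only the coefficients on $[\alpha',\beta']$.

Let $\lambda\in\Lambda(\delta,R)$ and $u\in\ker(A-\lambda)$. The imaginary part of \eqref{eq:green} gives
\begin{equation}\label{eq:fluxes}
 \begin{split}
 \im B_u(\alpha)\;&=\;F_a(u)-s_a\im\lambda\int_a^\alpha|w|\,|u|^2\,\ud x\,,\\
 \im B_u(\beta)\;&=\;F_b(u)+s_b\im\lambda\int_\beta^b|w|\,|u|^2\,\ud x\,.
 \end{split}
\end{equation}
If $T$ is separated, both fluxes vanish, and we add the absolute values of the two identities. If $s_a=s_b$, we subtract one identity from the other and use $F_a(u)=F_b(u)$. In either case
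\[
 |\im\lambda|\int_{I\setminus[\alpha,\beta]}|w|\,|u|^2\,\ud x\;\leqslant\;|B_u(\alpha)|+|B_u(\beta)|\,,
\]
which implies \eqref{eq:passive}. Proposition \ref{prop:ends} and \eqref{eq:rotated} then yield $\fq_{\alpha,\beta}[u]\leqslant 0$. By Proposition \ref{prop:core}, $u$ vanishes on $[\alpha,\beta]$, hence on $I$ by uniqueness for the system \eqref{eq:system}.

Thus $A$ has no eigenvalue in $\Lambda(\delta,R)$. This set is disjoint from $\R$ and invariant under complex conjugation. By Proposition \ref{prop:fredholm}, the closed operator $A-\lambda$ is therefore bijective for each $\lambda\in\Lambda(\delta,R)$.

(ii) We use the analytic Fredholm theorem in the following form \cite[Theorem XVII.2.1]{GGK}. If $A-\lambda$ is Fredholm for all $\lambda$ in a connected open set $U$, and $U$ meets $\rho(A)$, then $\sigma(A)\cap U$ consists of isolated eigenvalues of finite algebraic multiplicity. Since $\Sigma$ is a closed subset of $\R$, each component of $\C\setminus\Sigma$ contains an open half-plane $\{\pm\im\lambda>0\}$, and so it meets $\rho(A)$ by (i). Hence $\sigma_{\mathrm{ess}}(A)\subset\Sigma$. Conversely, $A-\lambda$ is Fredholm when $\lambda$ is in $\rho(A)$ or is an isolated eigenvalue of finite algebraic multiplicity. Proposition \ref{prop:fredholm} then gives $\Sigma\subset\sigma_{\mathrm{ess}}(A)$.
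\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
That (i) implies (ii) is contained in Theorem \ref{thm:main}. If (W) fails, then, after a reflection of the interval if necessary, Proposition \ref{prop:converse} applies. For the potential it provides, $b$ is limit-point, so $F_b=0$ on $\cD(T_{\max})$ and every self-adjoint realisation is separated. Thus (ii) fails.
\end{proof}

Two comments are in order.

\begin{rem}
The radius in \eqref{eq:sector} does not change if the boundary conditions, or the coefficients outside $[\alpha',\beta']$, are modified in any way compatible with the hypotheses. In particular, the lower-order coefficients may tend to $-\infty$ at any rate. By \eqref{eq:sector}, any sequence of non-real eigenvalues with $|\lambda_k|\to\infty$ satisfies $\im\lambda_k/\re\lambda_k\to0$.
\end{rem}

\begin{rem}
Hypothesis (W) cannot be dropped in any order, not even when $T\geqslant 0$ has constant coefficients. Proposition \ref{prop:example} below shows that $\sgn(\sin x^2)\,\big(-\frac{\ud^2}{\ud x^2}\big)^n$ has spectrum $\C$ on $L^2(\R)$.
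\end{rem}

\section{Boundary terms at generic points}\label{sec:ends}

This Section contains the proof of Proposition \ref{prop:ends}. The idea is to magnify the equation around $\alpha$ and $\beta$ at the scale $|\lambda|^{-1/(2n)}$. The limit problem has constant coefficients, and for it the required sign is explicit.

\begin{lem}\label{lem:model}
Let $P>0$, $W\in\R\setminus\{0\}$, and $\zeta\in\C\setminus\R$. Let $v$ solve
\begin{equation}\label{eq:model}
 (-1)^nP\,v^{(2n)}\;=\;\zeta\,W\,v\qquad\textrm{on }\R\,,
\end{equation}
and let $B_v$ be formed with the coefficients $p_n=P$, $p_0=\dots=p_{n-1}=0$. If $v\neq 0$ and $v\in L^2(0,+\infty)$, then $\Pi_\zeta(B_v(0))<0$. If $v\neq 0$ and $v\in L^2(-\infty,0)$, then $\Pi_\zeta(B_v(0))>0$.
\end{lem}

\begin{proof}
The characteristic equation $(-1)^nPz^{2n}=\zeta W$ has $2n$ simple roots. None of them is purely imaginary, because $\zeta W$ is not real. A solution in $L^2(0,+\infty)$ is therefore a combination of the exponentials $e^{zt}$ with $\re z<0$, and it decays at $+\infty$ together with all its derivatives. Identity \eqref{eq:rotated} on $[0,d]$, with $d\to+\infty$, gives
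\[
 -\Pi_\zeta\big(B_v(0)\big)\;=\;P\int_0^{+\infty}|v^{(n)}|^2\,\ud t\,.
\]
The integral is positive, since a non-zero polynomial is not square-integrable. The second case is identical, with $[c,0]$ in place of $[0,d]$ and $c\to-\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ends}]
Suppose that the statement is false. Then there are $\lambda_k$ with $|\im\lambda_k|\geqslant\delta|\lambda_k|$ and $|\lambda_k|\to\infty$, and solutions $u_k$ that satisfy \eqref{eq:passive} and
\begin{equation}\label{eq:contrary}
 \Pi_{\lambda_k}\big(B_{u_k}(\beta)-B_{u_k}(\alpha)\big)\;>\;0\,.
\end{equation}
Set $h_k:=|\lambda_k|^{-1/(2n)}$ and $\zeta_k:=\lambda_k/|\lambda_k|$. Passing to a subsequence, $\zeta_k\to\zeta$ with $|\im\zeta|\geqslant\delta$.

\emph{Rescaling.} Let $(X,Y)$ be the Cauchy data of $u_k$. For $c\in\{\alpha,\beta\}$ define
\[
 \xi_j(t)\;:=\;h_k^{\,j}\,X_j(c+h_kt)\,,\qquad \eta_j(t)\;:=\;h_k^{\,2n-1-j}\,Y_j(c+h_kt)\,.
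\]
We write $\xi^{k,c}$ and $\eta^{k,c}$ when the dependence on $k$ and $c$ matters. By \eqref{eq:system},
\begin{equation}\label{eq:scaled}
 \begin{aligned}
  \xi_j'&=\xi_{j+1} &&(0\leqslant j\leqslant n-2)\,,\\
  \xi_{n-1}'&=p_n(c+h_kt)^{-1}\,\eta_{n-1}\,,\\
  \eta_j'&=h_k^{2(n-j)}\,p_j(c+h_kt)\,\xi_j-\eta_{j-1} &&(1\leqslant j\leqslant n-1)\,,\\
  \eta_0'&=h_k^{2n}\,p_0(c+h_kt)\,\xi_0-\zeta_k\,w(c+h_kt)\,\xi_0\,.
 \end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{eq:scaledB}
 B^{k,c}\;:=\;\sum_{j=0}^{n-1}\eta_j^{k,c}(0)\,\overline{\xi_j^{k,c}(0)}\;=\;h_k^{2n-1}B_{u_k}(c)\,.
\end{equation}
Both \eqref{eq:passive} and \eqref{eq:contrary} are invariant under multiplication of $u_k$ by a non-zero constant, and $u_k\neq0$. We may therefore assume that
\begin{equation}\label{eq:normalisation}
 \sum_{c\in\{\alpha,\beta\}}\Big(|\xi^{k,c}(0)|^2+|\eta^{k,c}(0)|^2\Big)\;=\;1\,.
\end{equation}
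Along a further subsequence these initial data converge to a unit vector.

\emph{Passage to the limit.} Let $1/P_c$ and $W_c$ be the Lebesgue values of $1/p_n$ and $w$ at $c$. As $c$ is generic, $P_c>0$, $W_c\neq0$, and for every $N>0$
\[
 p_n(c+h_kt)^{-1}\to P_c^{-1}\,,\qquad w(c+h_kt)\to W_c\qquad\textrm{in }L^1(-N,N)\,.
\]
For $0\leqslant j\leqslant n-1$,
\[
 \int_{-N}^Nh_k^{2(n-j)}\,|p_j(c+h_kt)|\,\ud t\;=\;h_k^{2(n-j)-1}\int_{c-Nh_k}^{c+Nh_k}|p_j|\,\ud x\;\to\;0\,.
\]
So the coefficient matrix of \eqref{eq:scaled} converges in $L^1(-N,N)$. By Gronwall's inequality, $(\xi^{k,c},\eta^{k,c})$ converges locally uniformly on $\R$ to the Cauchy data of a solution $v_c$ to \eqref{eq:model}, with $P=P_c$ and $W=W_c$. In particular $B^{k,c}\to B_{v_c}(0)$. By \eqref{eq:normalisation}, at least one of $v_\alpha$ and $v_\beta$ is non-zero.

\emph{Square-integrability.} Multiply \eqref{eq:passive} by $h_k^{2n-1}$ and change variables. For fixed $N$ and large $k$, \eqref{eq:scaledB} and \eqref{eq:normalisation} give
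\[
 \delta\int_{-N}^0|w(\alpha+h_kt)|\,|\xi_0^{k,\alpha}|^2\,\ud t+\delta\int_0^N|w(\beta+h_kt)|\,|\xi_0^{k,\beta}|^2\,\ud t\;\leqslant\;|B^{k,\alpha}|+|B^{k,\beta}|\;\leqslant\;\frac12\,.
\]
Letting first $k\to\infty$ and then $N\to\infty$, we find $v_\alpha\in L^2(-\infty,0)$ and $v_\beta\in L^2(0,+\infty)$. Lemma \ref{lem:model} now shows that
\[
 \Pi_\zeta\big(B_{v_\beta}(0)-B_{v_\alpha}(0)\big)\;<\;0\,.
\]
On the other hand, \eqref{eq:contrary} and \eqref{eq:scaledB} say that $\Pi_{\zeta_k}(B^{k,\beta}-B^{k,\alpha})>0$ for all $k$. This is a contradiction.
\end{proof}

\section{Energy on a compact interval}\label{sec:core}

We turn to Proposition \ref{prop:core}. The sign of $w$ plays no role here: all that is used is that $w\neq0$ almost everywhere. Let $(\cI f)(x):=\int_\alpha^xf\,\ud y$, and let $\mathcal{P}$ be the space of polynomials of degree less than $n$. On $C^{n-1}([\alpha,\beta])$ we use the norm
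\[
 \|u\|_*\;:=\;\max_{0\leqslant j\leqslant n-1}\;\sup_{[\alpha,\beta]}|u^{(j)}|\,.
\]

\begin{proof}[Proof of Proposition \ref{prop:core}]
Suppose that there are $\lambda_k$ with $|\lambda_k|\to\infty$ and solutions $u_k$ to $\ell u_k=\lambda_kwu_k$ with $\|u_k\|_*=1$ and $\fq_{\alpha,\beta}[u_k]\leqslant0$. Then
\begin{equation}\label{eq:energybound}
 \int_\alpha^\beta p_n\,|u_k^{(n)}|^2\,\ud x\;\leqslant\;C\;:=\;\sum_{j=0}^{n-1}\int_\alpha^\beta|p_j|\,\ud x\,.
\end{equation}
By the Cauchy-Schwarz inequality, for $\alpha\leqslant x<y\leqslant\beta$,
\[
 \big|u_k^{(n-1)}(y)-u_k^{(n-1)}(x)\big|^2\;\leqslant\;C\int_x^y\frac{\ud t}{p_n}\,.
\]
Hence the derivatives of order $n-1$ are equicontinuous. Those of lower order are uniformly Lipschitz. By the Arzel\`a-Ascoli theorem, a subsequence converges in $C^{n-1}([\alpha,\beta])$ to some $u$ with $\|u\|_*=1$.

Integrating the equations for $Y_0,\dots,Y_{n-1}$ in \eqref{eq:system} one after the other, we obtain
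\begin{equation}\label{eq:integrated}
 p_nu_k^{(n)}\;=\;(-1)^n\lambda_k\,\cI^n(wu_k)+\sum_{j=0}^{n-1}(-1)^{n-1-j}\,\cI^{n-j}\big(p_ju_k^{(j)}\big)+\pi_k\,,\qquad\pi_k\in\mathcal{P}\,.
\end{equation}
We read this identity in $\mathcal{K}:=L^2([\alpha,\beta],p_n^{-1}\ud x)$, where the measure is finite and has the same null sets as the Lebesgue measure. The left-hand side is bounded in $\mathcal{K}$ by \eqref{eq:energybound}. The sum over $j$ is uniformly bounded, hence bounded in $\mathcal{K}$. Therefore
\[
 \operatorname{dist}_{\mathcal{K}}\big(\cI^n(wu_k),\mathcal{P}\big)\;=\;O\big(|\lambda_k|^{-1}\big)\,.
\]
Now $\cI^n(wu_k)\to\cI^n(wu)$ uniformly, and $\mathcal{P}$ is closed in $\mathcal{K}$. So the continuous function $\cI^n(wu)$ is a polynomial of degree less than $n$. Differentiating $n$ times gives $wu=0$ a.e., that is, $u=0$. This contradicts $\|u\|_*=1$.
\end{proof}

\section{Fredholm domain}\label{sec:fredholm}

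Here we prove Proposition \ref{prop:fredholm}, by Glazman's decomposition method. We rely on one elementary fact: if $C_0\subset C$ are closed operators and $\cD(C_0)$ has finite codimension in $\cD(C)$, then $C$ is upper semi-Fredholm if and only if $C_0$ is. Indeed, either property amounts to being bounded below on a subspace of the domain that is closed in the graph norm and has finite codimension.

\begin{proof}[Proof of Proposition \ref{prop:fredholm}]
Let $S_a$, $S_0$, $S_b$ be the minimal operators of $|w|^{-1}\ell$ on $(a,\alpha_0)$, $(\alpha_0,\beta_0)$, $(\beta_0,b)$. Then
\[
 S_a\oplus S_0\oplus S_b\;\subset\;T\;\subset\;S_a^*\oplus S_0^*\oplus S_b^*\,,
\]
and the domains of the two outer operators differ by finitely many dimensions. By (W), the operator $A$ is thus a finite-dimensional extension of the closed operator
\[
 A_0\;:=\;s_aS_a\oplus JS_0\oplus s_bS_b\,.
\]
Consequently $A-\lambda$ is upper semi-Fredholm if and only if each of the three summands of $A_0-\lambda$ is.

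The functions in $\cD(S_0)$ have zero Cauchy data at $\alpha_0$. If $(JS_0-\lambda)u=f$, then $\ell u=\lambda wu+wf$, and Gronwall's inequality for \eqref{eq:system} gives
\[
 \sup_{[\alpha_0,\beta_0]}|u|\;\leqslant\;C_\lambda\int_{\alpha_0}^{\beta_0}|w|\,|f|\,\ud x\;\leqslant\;C_\lambda'\,\|f\|\,.
\]
So $JS_0-\lambda$ is bounded below for every $\lambda\in\C$.

The symmetric operator $S_b$ has a self-adjoint extension by finitely many dimensions, with essential spectrum $\Sigma_b$. Hence $s_bS_b-\lambda$ is upper semi-Fredholm exactly when $\lambda\notin s_b\Sigma_b$. The same applies at $a$. We conclude that $A-\lambda$ is upper semi-Fredholm if and only if $\lambda\notin\Sigma$.

Finally, $A^*=TJ=JAJ$. Therefore the orthogonal complement of the range of $A-\lambda$ is $J\ker(A-\overline\lambda)$. If $\lambda\notin\Sigma$, then also $\overline\lambda\notin\Sigma$, and this space is finite-dimensional.
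\end{proof}

\section{Sign changes accumulating at an endpoint}\label{sec:converse}

In this Section we prove Proposition \ref{prop:converse} and give the example announced in Section \ref{sec:main}. The first step is to show that, wherever $w$ changes sign, a real potential can trap a solution with any prescribed complex spectral parameter. As in the classical construction of von Neumann and Wigner, we choose the solution first and read the potential off the equation.

\begin{lem}\label{lem:trap}
Let $n=1$, and let $w$ take each sign on a subset of positive measure of $[c,d]\subset I$. For all $\lambda\in\C$ and $\varepsilon>0$ there are a real $q\in L^1(c,d)$ and a solution to $-(pu')'+qu=\lambda wu$ on $[c,d]$ with
\[
 \int_c^d|w|\,|u|^2\,\ud x=1\,,\qquad|u(c)|=|u(d)|\leqslant\varepsilon\,,\qquad(pu')(c)=(pu')(d)=0\,.
\]
\end{lem}

\begin{proof}
In this proof norms refer to $L^2([c,d],|w|\,\ud x)$. Let $s(x):=\int_c^xp^{-1}\,\ud t$, which is strictly increasing. Let $\mathcal{C}$ be the convex cone of the functions $f\circ s$ with $0\leqslant f\in C_0^\infty((0,s(d)))$. For $r=f\circ s\in\mathcal{C}$, the function $pr'=f'\circ s$ is absolutely continuous, and both $r$ and $pr'$ vanish at $c$ and $d$.

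The cone $\mathcal{C}$ is dense among the non-negative elements of $L^2([c,d],|w|\,\ud x)$. By approximating the characteristic functions of $\{w>0\}$ and $\{w<0\}$, we find $r_\pm\in\mathcal{C}$ with $\pm\int_c^dw\,r_\pm^2\,\ud x>0$. These inequalities persist when $r_\pm$ is replaced by $\kappa+r_\pm$ with small $\kappa>0$. By continuity there is then $t\in(0,1)$ such that
\[
 r\;:=\;\kappa+t\,r_++(1-t)\,r_-\qquad\textrm{satisfies}\qquad\int_c^dw\,r^2\,\ud x\;=\;0\,.
\]
Since $r_\pm\geqslant0$, one has $\|r\|\geqslant m:=\frac12\min\{\|r_+\|,\|r_-\|\}$, and $m>0$ does not depend on $\kappa$. Set
\[
 g(x):=-\im\lambda\int_c^xw\,r^2\,\ud y\,,\qquad\theta(x):=\int_c^x\frac{g}{p\,r^2}\,\ud y\,,\qquad u:=r\,e^{\ii\theta}\,.
\]
Then $pu'=(pr'+\ii g/r)\,e^{\ii\theta}$ is absolutely continuous, and it vanishes at $c$ and $d$ because $g(c)=g(d)=0$. One more differentiation gives
\[
 \frac{(pu')'}{u}\;=\;\frac{(pr')'}{r}-\frac{g^2}{p\,r^4}-\ii\,(\im\lambda)\,w\,.
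\]
Thus $u$ solves the equation with the real potential
\[
 q\;:=\;\frac{(pr')'}{r}-\frac{g^2}{p\,r^4}+(\re\lambda)\,w\,,
\]
which is integrable because $r\geqslant\kappa$. As $|u(c)|=|u(d)|=\kappa$, it remains to take $\kappa\leqslant m\varepsilon$ and to divide $u$ by $\|r\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:converse}]
Let $(\lambda_k)_{k\geqslant1}$ be a sequence that has every complex number as a cluster point. By the assumption on $w$, we can choose points
\[
 c\;<\;c_k^-<c_k<d_k<d_k^+\;<\;c_{k+1}^-\,,\qquad c_k\to b\,,
\]
such that $w$ takes each sign on a subset of positive measure of $[c_k,d_k]$. Let $q$ be the prescribed function on $(a,c)$, which we take to be integrable on $(c',c)$ for all $c'>a$. Let $q=0$ on the part of $[c,b)$ that lies outside the intervals $[c_k,d_k]$.

By the patching lemma, there is a function $\varphi_k^-$ in the maximal domain on $[c_k^-,c_k]$ with Cauchy data $(0,0)$ at $c_k^-$ and $(1,0)$ at $c_k$. Likewise there is $\varphi_k^+$ on $[d_k,d_k^+]$ with data $(1,0)$ at $d_k$ and $(0,0)$ at $d_k^+$. Put
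\[
 M_k\;:=\;1+\big\|(w^{-1}\ell-\lambda_k)\varphi_k^-\big\|+\big\|(w^{-1}\ell-\lambda_k)\varphi_k^+\big\|\,,
\]
with norms taken on the respective intervals. This number does not depend on the values of $q$ on $[c_k,d_k]$.

On $[c_k,d_k]$ we now define $q$ and $u_k$ by Lemma \ref{lem:trap}, with $\lambda=\lambda_k$ and $\varepsilon=1/(kM_k)$. The resulting $q$ is real and belongs to $L^1_{\mathrm{loc}}(I)$. Extend $u_k$ by $u_k(c_k)\varphi_k^-$ on the left, by $u_k(d_k)\varphi_k^+$ on the right, and by zero elsewhere. The Cauchy data match at all junctions, so $u_k\in\cD(T_{\min})$, and
\[
 \|u_k\|\;\geqslant\;1\,,\qquad\|(JT_{\min}-\lambda_k)u_k\|\;\leqslant\;\frac1k\,.
\]
Hence every $\lambda\in\C$ is an approximate eigenvalue of $JT_{\min}$, and therefore of $JT$ for every self-adjoint realisation $T$.

The $u_k$ have disjoint supports in $(c,b)$. Along a subsequence with $\lambda_k\to0$, after normalisation, they form a singular sequence at $0$ for each self-adjoint realisation on $(c,b)$. If $b$ were limit-circle, such a realisation would have compact resolvent. So $b$ is limit-point.
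\end{proof}

The potential just constructed is very irregular at $b$. If one is free to choose the weight, no potential is needed.

\begin{prop}\label{prop:example}
Let $n\geqslant1$, let $T=\big(-\frac{\ud^2}{\ud x^2}\big)^n$ on $H^{2n}(\R)$, and let $w(x)=\sgn(\sin x^2)$. Then $\sigma(wT)=\C$.
\end{prop}

\begin{proof}
On $(0,+\infty)$ the intervals where $w$ is constant have lengths that decrease to zero, and their signs alternate. Hence $\int_x^yw\,\ud t\to0$ as $x\to+\infty$, uniformly in $y>x$. It follows that $w(\cdot+k)\to0$ in the weak-$*$ topology of $L^\infty(\R)$ as $k\to\infty$.

Fix $\lambda\in\C$ and $\varepsilon>0$. By dilating a test function, choose $\phi\in C_0^\infty(\R)$ with $\|\phi\|=1$ and $\|T\phi\|\leqslant\varepsilon$. Set
\[
 \phi_k:=\phi(\cdot-k)\,,\qquad v_k:=\lambda\,(T+1)^{-1}(w\phi_k)\,.
\]
The functions $w(\cdot+k)\phi$ have a fixed compact support and tend weakly to zero in $L^2(\R)$. The operator $(T+1)^{-1}$ commutes with translations and is compact on functions with a fixed compact support. So $\|v_k\|\to0$. Moreover,
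\[
 (T-\lambda w)(\phi_k+v_k)\;=\;T\phi_k-(1+\lambda w)\,v_k\,.
\]
Since $wT-\lambda=w(T-\lambda w)$ and $|w|=1$, we obtain $\|\phi_k+v_k\|\to1$ and
\[
 \limsup_{k\to\infty}\|(wT-\lambda)(\phi_k+v_k)\|\;\leqslant\;\varepsilon\,.
\]
As $\varepsilon$ is arbitrary, $\lambda\in\sigma(wT)$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We close by placing the argument with respect to earlier work.

Splitting an indefinite operator into two definite ends and a regular middle part goes back to \cite{CL}, and it is the basis of \cite{BP,BSTT}. Section \ref{sec:fredholm} follows that scheme. In \cite{BSTT} the formula of Theorem \ref{thm:main}(ii) is obtained for $n=1$ under a boundedness assumption on $q/w$ near the endpoints, which makes $T$ semi-bounded and thereby gives access to \cite[Theorem 4.5]{BP}. Theorem \ref{thm:main} shows that no such assumption is needed for that formula or for $\rho(A)\neq\emptyset$. The finer conclusions of \cite{BP,BSTT}, such as the boundedness of the non-real spectrum, do use semi-boundedness, and we do not claim them.

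The individual techniques also have precedents. Inequality \eqref{eq:passive} is a form of Weyl's disc inequality. That the high-energy behaviour of a Weyl function is governed by the coefficients near the base point is classical \cite{Everitt,Atkinson}, and its derivation by rescaling is found in \cite{Kasahara,Bennewitz}. Combining the real and imaginary parts of Green's identity so as to eliminate the weight is a standard step in a priori bounds on non-real eigenvalues \cite{QC,BCPQ}, and Proposition \ref{prop:core} is a qualitative relative of those bounds.

What is different here is the place where the asymptotics is taken. In \cite{KM,Karabash} two Weyl functions are compared at the turning point, which requires knowing the coefficients there. We use the asymptotics only at two Lebesgue points away from all turning points, and only to obtain a sign. The region of the turning points is then dealt with by compactness alone.

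Two cases are not decided by our results. The first is that of boundary conditions which couple two singular endpoints where $w$ has opposite signs: the fluxes in \eqref{eq:fluxes} then no longer cancel, and we do not know whether the resolvent set can be empty. The second is the converse statement in higher order. For $n\geqslant2$, Proposition \ref{prop:example} shows that (W) cannot be omitted, but we have not proved that every weight violating (W) admits a counterexample.

\end{document}
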